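\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\SL}{SL}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Zq}{\mathbb Z_q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\sR}{\mathscr R}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fsl}{\mathfrak{sl}}
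\newcommand{\sep}{\mathrm{sep}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{Defi}[Th]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Fermat quotients and anticyclotomic class numbers]{Fermat quotients of elliptic units and $p$-parts of class numbers in anticyclotomic $\mathbb Z_q$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an imaginary quadratic field of class number 1, and let $p\ne q$ be primes $\ge5$ that split in $K$.
Kundu and Lei proved that the $p$-part of the class number is eventually constant in the anticyclotomic $\Zq$-extension of certain ray class fields of $K$.
We give a direct proof by computing Fermat quotients of elliptic units.
It uses neither Hida's non-vanishing theorem nor the Iwasawa main conjecture.
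\end{abstract}

\maketitle

\section{Introduction}
Write $h(L)$ for the class number of a number field $L$.
Along a $\Zq$-extension, the power of $q$ in the class number is described by Iwasawa's formula.
For a prime $p\neq q$, L.~C.~Washington \cite{Was78} showed that the power of $p$ is eventually constant in the cyclotomic $\Zq$-extension of an abelian field, and W.~Sinnott \cite{Sin} found an algebraic proof.
J.~Lamplugh \cite{Lam} carried Sinnott's method over to $\Zq$-extensions of imaginary quadratic fields ramified at a single split prime.
The anticyclotomic analogue is the main theorem of D.~Kundu and A.~Lei \cite{KL}.
In its statement, $\sR(\fm)$ is the ray class field of $K$ modulo $\fm$, and $K_\infty$ is the anticyclotomic $\Zq$-extension of $K$.

\begin{lthm}[Kundu--Lei]\label{thmA}
Suppose that the imaginary quadratic field $K$ has class number 1, and that the distinct primes $p,q\ge5$ split in $K$.
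Let $\fr$ be a product of split primes of $K$, coprime to $pq$, such that the degree of $\cF=\sR(\fr q)$ over $K$ is prime to $p$.
If $\cF_n$ is the $n$-th layer of $\cF K_\infty/\cF$, then $\ord_p(h(\cF_n))$ is constant for all large $n$.
\end{lthm}

The proof in \cite{KL} chooses an auxiliary CM elliptic curve for each of the nine fields $K$ and builds a $\ZZ_p$-tower over every layer.
It then combines H.~Hida's theorem on Hecke $L$-values modulo $p$ \cite{Hi04,Hi07}, Lamplugh's comparison of local and elliptic units, K.~Rubin's main conjecture \cite{Rub}, and R.~Greenberg's theorem on finite submodules \cite{Gre}.
Hida's theorem rests in turn on the Zariski density of certain CM points in characteristic $p$.
The original proof of that density, through Chai--Oort rigidity, had a gap pointed out by A.~Venkatesh (see \cite{HiFix}); for products of modular curves, M.~Ohta \cite{Oht} has since supplied a proof.
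See \cite[\S1.4]{He} for the connection with class groups.
The more recent ergodic method of \cite{BHKO,BHTY} concerns self-dual characters, which are not the ones needed here.

We prove Theorem~\ref{thmA} without any of these results.
By the class number formula, it suffices to show that almost all character components of the elliptic units are not $p$-th powers, and we test this modulo $p^2$ with a Fermat quotient.
In \S\ref{S:Fermat} we see that the Fermat quotient of a Siegel unit is a modular function modulo $p$ with an explicit expansion.
In \S\ref{S:indep} we rule out certain linear relations between values of such functions at CM points.
This step replaces the density theorem, and it is the main simplification: in the limit, the CM curves become non-isogenous curves over a function field, and Galois theory isolates one term of the relation.
The non-vanishing of the Fermat quotients follows in \S\ref{S:nonvan}, and Theorem~\ref{thmA} in \S\ref{S:class}.
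Besides the class number formula, we quote the classical theory of modular curves, canonical lifts and elliptic units, and the theorems of Igusa and Zarhin on Tate modules.

Several ideas are borrowed.
Averaging over Frobenius conjugates of a character comes from Washington and Sinnott.
Applying it to an Eisenstein series at CM points, with separate treatment of the ramified primes, is Hida's strategy \cite{Hi04}; compare V.~Vatsal \cite{Vat}.
Lemma~\ref{lem:Fermat} is the reduction modulo $p$ of the construction behind N.~Katz's $p$-adic Kronecker limit formula \cite{Ka76}.
Lemma~\ref{lem:Galois} is the Goursat argument of Serre and Ribet \cite{Ser,Rib}, and Lemma~\ref{lem:class} is a variant of the index formula for elliptic units \cite{Rob}.

Kundu and Lei also prove a companion result for the $p$-primary fine Selmer group $\Sel_0$.
We give a short proof in \S\ref{S:Selmer}, which is independent of the other sections.

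\begin{lthm}\label{thmB}
Let $p\ne q$ be odd primes, $F_\infty/F$ a $\Zq$-extension of a number field with layers $F_n$, and $A_{/F}$ an abelian variety with $A[p]\subseteq A(F)$.
Suppose that the primes above $p$ and the primes of bad reduction are finitely decomposed in $F_\infty$.
If $\ord_p(h(F_n))$ is eventually constant, then so is $\Sel_0(A/F_n)$.
\end{lthm}

The hypothesis printed in \cite{KL} mentions the primes above $q$ instead of those above $p$.
However, the proof there uses a finitely decomposed set $S$ which has to contain the primes above $p$, and we have stated the hypothesis accordingly.
We make no claim about $\Sel_0$ when a prime above $p$ is infinitely decomposed.

\section{Fermat quotients of modular units}\label{S:Fermat}
Until the end of \S\ref{S:class}, the hypotheses of Theorem~\ref{thmA} are in force.
Let $\FF=\overline{\FF}_p$, let $W$ be its ring of Witt vectors, and let $\varphi$ be the Frobenius of $W$.
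Fix an isomorphism $\CC_p\simeq\CC$.
Then $W$ contains the integers of every number field unramified at $p$.
We identify roots of unity of order prime to $p$ with their images in $\FF$.
The \emph{Fermat quotient} is the homomorphism
\begin{equation}\label{eq:D}
D:W^\times\longrightarrow(\FF,+),\qquad D(u)=\frac1p\left(\frac{\varphi(u)}{u^p}-1\right)\bmod p.
\end{equation}
It satisfies $D(\varphi(u))=D(u)^p$.
The same formula defines $D$ on $W((X^{1/M}))^\times$ if we put $\varphi(X^{1/M})=X^{p/M}$.

Write $e(z)=e^{2\pi iz}$ and $X^a=e(az)$.
For $M\ge3$ prime to $p$, let $R_M$ be the ring of modular functions for $\Gamma(M)$ that are holomorphic on the upper half-plane and have expansion in $W((X^{1/M}))$.
By the expansion principle \cite[Chapter~1]{Ka73}, $R_M$ is the coordinate ring of the smooth $W$-curve $Y(M)$ classifying elliptic curves with a basis of the $M$-torsion of prescribed Weil pairing, and $R_M/p$ embeds in $\FF((X^{1/M}))$.
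Let $\cK_M$ be the fraction field of $R_M/p$; it is finite over $\FF(j)$.
The ring $R=\bigcup R_M$ is stable under $\SL_2(\ZZ)$ and under $z\mapsto az+s$, for $s\in\ZZ_{(p)}$ and positive $a\in\ZZ_{(p)}^\times$.
These substitutions therefore act on $\cK=\bigcup\cK_M$.

Put $E_z=\CC/(\ZZ z+\ZZ)$.
Let $\cH$ be the set of $z\in K$ in the upper half-plane such that $\End(E_z)$ has conductor prime to $p$.
It is stable under the same substitutions.
Since $p$ splits in $K$, the theory of Deuring and Serre--Tate gives the following for $z\in\cH$ (see \cite[Chapter~V and Appendix]{Mes}).
\begin{enumerate}[(a)]
\item $E_z$ is the canonical lift to $W$ of an ordinary curve over $\FF$. In particular, isogenies between the reductions of two such curves lift to isogenies between the curves.
\item The quotient of $E_z$ by the connected part of $E_z[p]$ is the conjugate $E_z^\varphi$, and the quotient map acts as $\varphi$ on the prime-to-$p$ torsion.
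\end{enumerate}
By (a), evaluation at $z$ maps $R$ to $W$, and hence $R/p$ to $\FF$.

\begin{Defi}
Let $\cM$ be the ring of those $f\in\cK$ which, for each $z\in\cH$, can be written as $g/g'$ with $g,g'\in R/p$ and $g'(z)\ne0$.
\end{Defi}

An element of $\cM$ is determined by its expansion and has a value in $\FF$ at each point of $\cH$.
The substitutions above preserve $\cM$ and are compatible with taking values.

\begin{Lemma}\label{lem:Fermat}
Let $g\in R_M^\times$.
The Fermat quotient of the expansion of $g$ is the expansion of an element $Dg\in\cM$, and $(Dg)(z)=D(g(z))$ for all $z\in\cH$.
\end{Lemma}

\begin{proof}
Let $B$ be the coordinate ring of the ordinary locus of $Y(M)$ modulo $p^2$; it is flat over $W/p^2$.
Dividing the universal curve by the connected part of its $p$-torsion defines an endomorphism $\varphi$ of $B$ (see \cite[Chapter~3]{Ka73}).
It is semilinear over $W$, as the Weil pairing is raised to the $p$-th power.
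Modulo $p$ we are dividing by the kernel of Frobenius, so $\varphi(g)\equiv g^p\pmod p$.
Hence \eqref{eq:D} defines an element $Dg$ of $B/p\subseteq\cM$.
The map $\varphi$ commutes with taking expansions, because $\mathrm{Tate}(X)/\mu_p=\mathrm{Tate}(X^p)$ via the $p$-th power map.
It commutes with evaluation at $z$ by (b).
\end{proof}

For $(a,b)\in M^{-1}\ZZ^2\setminus\ZZ^2$, consider the Siegel function
\[
g_{a,b}=-e\bigl(\tfrac{b(a-1)}2\bigr)X^{(a^2-a+1/6)/2}\prod_{k\ge0}\bigl(1-e(b)X^{k+a}\bigr)\prod_{k\ge1}\bigl(1-e(-b)X^{k-a}\bigr).
\]
Its $12M$-th power is a modular unit for $\Gamma(M)$ and depends only on $(a,b)$ modulo $\ZZ^2$ \cite[Chapter~2]{KuL}.
If $a\notin\ZZ$, the product shows that $g_{a,b}^{12M}\in R_M^\times$, and we set $\lambda_{a,b}=(12M)^{-1}D(g_{a,b}^{12M})\in\cM$.
For a monomial $Y=\zeta X^l$ with $\zeta^M=1$ we have $D(Y)=0$, and if $l>0$ then
\[
D(1-Y)\equiv\frac1p\log\frac{1-Y^p}{(1-Y)^p}=\sum_{m\ge1,\ p\nmid m}\frac{Y^m}m\pmod p.
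\]
Therefore
\begin{equation}\label{eq:lambda}
\lambda_{a,b}=\sum_{\pm}\ \sum_{\substack{l\in\pm a+\ZZ\\ l>0}}\ \sum_{\substack{m\ge1\\ p\nmid m}}\frac{e(\pm mb)}{m}X^{lm}.
\end{equation}

\section{Linear relations between values at CM points}\label{S:indep}
Write $V(E)$ for the rational $q$-adic Tate module of an elliptic curve $E$.
We use two classical theorems.
\begin{itemize}
\item (Igusa \cite{Igu}) If $E$ is defined over a finitely generated extension of $\FF$ and $j(E)\notin\FF$, then the image of Galois is an open subgroup of $\SL(V(E))$.
\item (Zarhin \cite{Zar}) Two elliptic curves over a finitely generated extension of $\FF_p$ are isogenous if their Galois modules $V(E)$ are isomorphic.
\end{itemize}

\begin{Lemma}\label{lem:Galois}
Let $\cL=\FF(j_1,\dots,j_k)$ be a field with all $j_i\notin\FF$, and let $E_i$ be an elliptic curve over $\FF_p(j_i)$ with invariant $j_i$.
Put $V_i=V(E_i)$.
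If $E_1$ is not geometrically isogenous to any other $E_i$, then the subgroup of $\Gal(\cL^{\sep}/\cL)$ acting trivially on $V_2,\dots,V_k$ has open image in $\SL(V_1)$.
\end{Lemma}

\begin{proof}
Let $\fg\subseteq\prod\fsl(V_i)$ be the Lie algebra of the image of $\Gal(\cL^{\sep}/\cL)$.
By Igusa's theorem it maps onto each $\fsl(V_i)$; call the kernel $\fn_i$.
For $i\geq2$, the image of $\fn_i$ in $\fsl(V_1)$ is an ideal, so it is zero or everything.

Suppose that it is zero.
Then $V_1$ and $V_i$ are two-dimensional irreducible representations of $\fg/\fn_i\simeq\fsl_2$, so $\Hom_{\fg}(V_i,V_1)$ is a line spanned by an isomorphism.
The absolute Galois group of $\cL_0=\FF_p(j_1,\dots,j_k)$ normalizes $\fg$, so it acts on this line through a character.
As $\det V_1\simeq\det V_i$, the square of the character is trivial.
Thus $V_1\simeq V_i$ over a finite extension of $\cL_0$, contradicting Zarhin's theorem.

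So each of $\fn_2,\dots,\fn_k$ maps onto the perfect Lie algebra $\fsl(V_1)$.
Their iterated bracket does too, and it lies in $\fn_2\cap\dots\cap\fn_k$, which is the Lie algebra of the subgroup in question.
\end{proof}

Call $f\in\cM$ \emph{periodic} if its expansion lies in $\FF((X))$.
The translate $f(z+s)$ then makes sense for $s\in\QQ_q/\Zq=\ZZ[1/q]/\ZZ$.
If $f\in\cK_M$ and $q^ms=0$, this translate lies in $\cK_{Mq^{2m}}$.

\begin{Lemma}\label{lem:level}
If $f$ is periodic and one field $\cK_M$ contains $f(z+s)$ for all $s\in\QQ_q/\Zq$, then $f$ is constant.
\end{Lemma}

\begin{proof}
We may assume that $q\mid M$.
Put $a=1+M$ and $s=q^{-m}$, and choose $\gamma\in\SL_2(\ZZ)$ congruent to $\mathrm{diag}(a^{-1},a)$ modulo $Mq^{2m}$.
Both $\gamma$ and
$\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)\gamma\left(\begin{smallmatrix}1&-a^2s\\0&1\end{smallmatrix}\right)$
lie in $\Gamma(M)$.
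Hence $f(z+s)=f(\gamma z+s)=f(z+a^2s)$.
If $X^k$ occurs in $f$, it follows that $q^m\mid k(a^2-1)$ for every $m$, so $k=0$.
\end{proof}

\begin{Th}\label{th:indep}
Let $\Delta\subset\Zq^\times$ be a finite set containing $1$.
For each $\delta\in\Delta$, let $f_\delta\in\cM$ be periodic and let $(z_{n,\delta})_n$ be an infinite sequence in $\cH$.
Assume the following.
\begin{enumerate}[\upshape(i)]
\item For each $m\ge1$ and all large $n$, an isogeny $E_{z_{n,\delta}}\to E_{z_{n,\delta'}}$ of degree $m$ must have $\delta=\delta'$ and be multiplication by an integer.
\item For each $s\in\QQ_q/\Zq$ and all large $n$, we have $\sum_\delta f_\delta(z_{n,\delta}+\delta s)=0$.
\end{enumerate}
Then $f_1$ is constant.
\end{Th}

\begin{proof}
In the ring $\prod_n\FF$, choose a maximal ideal containing all sequences that are eventually zero.
Let $\Omega$ be an algebraic closure of its residue field.
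A sequence that is eventually non-zero has non-zero image in $\Omega$.
Evaluation along $(z_{n,\delta})_n$ defines $\FF$-algebra maps $\iota_\delta:\cM\to\Omega$, and (ii) gives
\begin{equation}\label{eq:limit}
\sum_{\delta\in\Delta}\iota_\delta\bigl(f_\delta(z+\delta s)\bigr)=0\qquad\text{for all }s\in\QQ_q/\Zq.
\end{equation}
Put $j_\delta=\iota_\delta(j)$ and choose a curve $E_\delta$ over $\FF_p(j_\delta)$ with this invariant.

By (i), no CM curve occurs infinitely often among the $E_{z_{n,\delta}}$.
By \S\ref{S:Fermat}(a), the same holds for their reductions, so $j_\delta\notin\FF$.
Since $\cK$ is algebraic over $\FF(j)$, the map $\iota_\delta$ is injective and extends to $\cK$.
Likewise, for $\delta\ne\delta'$ and each modular polynomial $\Phi_m$, the value $\Phi_m(j(z_{n,\delta}),j(z_{n,\delta'}))\in\FF$ is eventually non-zero.
Hence $\Phi_m(j_\delta,j_{\delta'})\ne0$ for all $m$, and the $E_\delta$ are pairwise non-isogenous over $\Omega$.

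The restriction of $\iota_\delta$ to $R_M/p$ is a point of $Y(M)$ above $j_\delta$, so $\iota_\delta(\cK_M)\subseteq\FF(j_\delta)(E_\delta[M])$.
Choose $N$ with all $f_\delta\in\cK_N$.
For every $s$, the term of \eqref{eq:limit} indexed by $\delta$ then lies in $\cL_\delta=\FF(j_\delta)(E_\delta[Nq^\infty])$.
Consequently $\iota_1(f_1(z+s))$ is fixed by every Galois automorphism that fixes all $\cL_\delta$ with $\delta\ne1$.
By Lemma~\ref{lem:Galois}, and because $\cL_\delta$ is finite over $\FF(j_\delta)(E_\delta[q^\infty])$, such automorphisms induce a subgroup of finite index in $\Gal(\cL_1/\FF(j_1))$.
Thus the translates $f_1(z+s)$ generate a finite extension of $\FF(j)$.
This extension lies in some $\cK_M$, and Lemma~\ref{lem:level} applies.
\end{proof}

\section{Non-vanishing for anticyclotomic twists}\label{S:nonvan}
Let $\fm$ be an ideal of $\cO_K$ which is prime to $p$ and divisible by $q$.
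Let $M$ be the least positive integer in $\fm$, and let $\omega_1,\omega_2$ be a $\ZZ$-basis of $\fm$ with $\mathrm{Im}(\omega_1/\omega_2)>0$.
For $\xi=a\omega_1+b\omega_2\in\cO_K$ prime to $\fm$, put
\[
u(\xi)=g_{a,b}(\omega_1/\omega_2)^{12M}.
\]
We view characters of $\Gal(\sR(\fm)/K)$ as characters of $(\cO_K/\fm)^\times$ through the Artin symbol of $(\xi)$, and write $w_K=\#\cO_K^\times$.
The following facts are classical; see \cite[\S2]{Rob}, \cite[Chapter~11]{KuL} and \cite[II.2 and II.5.1]{dS}.
The number $u(\xi)$ is independent of the basis and depends only on the ray class of $(\xi)$.
It lies in $\sR(\fm)$, and it is a unit because $\fm$ has at least two prime factors.
The Artin symbol of $(\xi')$ sends it to $u(\xi\xi')$.
Finally, if $\chi$ has conductor $\fm$, Kronecker's limit formula reads
\begin{equation}\label{eq:Kronecker}
L'(0,\chi)=-\frac1{12Mw_K}\sum_{\xi\in(\cO_K/\fm)^\times}\chi(\xi)\log|u(\xi)|^2.
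\end{equation}

\begin{Defi}
For $\chi$ of conductor $\fm$ and of order prime to $p$, set
\[
S(\chi)=\sum_{\xi\in(\cO_K/\fm)^\times}\chi(\xi)D(u(\xi))\in\FF.
\]
\end{Defi}

On $\sR(\fm)$, the map $\varphi$ is the Artin symbol of a prime $(\pi)$ above $p$.
Hence $D(u(\xi))^p=D(u(\pi\xi))$, and so
\begin{equation}\label{eq:Frob}
S(\chi)^p=\chi(\pi)^{-p}S(\chi^p).
\end{equation}

\begin{Th}\label{th:nonvan}
Let $\chi_0$ be a character of $\Gal(\cF/K)$.
Then $S(\chi_0\rho)\ne0$ for all but finitely many finite-order characters $\rho$ of $\Gal(K_\infty/K)$.
\end{Th}

\begin{proof}
\emph{Step 1: coordinates.}
Write $q\cO_K=\fq\overline\fq$, and let $\xi\mapsto\xi_1$ and $\xi\mapsto\xi_2$ be the $\fq$-adic and $\overline\fq$-adic embeddings $\cO_K\to\Zq$.
As $K$ has class number 1, the map $\xi\mapsto\xi_2/\xi_1$ identifies $\Gal(K_\infty/K)$ with $\Zq^\times/\mu_{q-1}$.
Let $\rho$ have order $q^{n-1}$ with $n\ge2$.
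Then $\chi=\chi_0\rho$ has conductor $\fm=\ff q^n$, where $\ff\mid\fr$ depends only on $\chi_0$.

The primes dividing $\ff$ are split.
By separating conjugate primes, we can therefore write $\ff=\ff_1\ff_2$ with coprime factors such that $\cO_K/\ff_i=\ZZ/N_i$.
Put $\fm_1=\ff_1\fq^n$, $\fm_2=\ff_2\overline\fq^n$ and $M_i=N_iq^n$.
We give $\xi\in(\cO_K/\fm)^\times$ the coordinates
\[
x=\xi\bmod\fm_1\in(\ZZ/M_1)^\times,\quad y=\xi\bmod\ff_2\in(\ZZ/N_2)^\times,\quad t=\xi_2/\xi_1\in(\ZZ/q^n)^\times.
\]
In these coordinates,
\[
\chi(\xi)=\alpha(x)\beta(y)\eta(t),\qquad\eta=\eta_0\rho,
\]
where $\alpha,\beta,\eta_0$ are Dirichlet characters modulo $N_1q$, $N_2$, $q$ that depend only on $\chi_0$.
Moreover, $\alpha(-1)\beta(-1)=1$ and $\beta$ is primitive.
Since $p\nmid N_2$, the Gauss sum $\tau=\sum_y\beta(y)e(y/N_2)$ is non-zero in $\FF$.

Either $K=\QQ(\sqrt{-d})$ with $d$ prime, and we put $\kappa=\sqrt{-d}$; or $K=\QQ(\sqrt{-1})$, and we put $\kappa=1+\sqrt{-1}$ and $d=2$.
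Thus $(\kappa)$ is a ramified prime of norm $d$, and $d\nmid pM_1M_2$.
Let $\mu\subseteq\mu_{q-1}$ be the image of $\cO_K^\times$ in $\Zq^\times$.
The units of $K$ have $t$-coordinates filling out the subgroup $\mu^2$ of squares, which has index two in $\mu$.
As $\overline\kappa/\kappa$ is $-1$ or $-\sqrt{-1}$ respectively, $\epsilon_0=\kappa_2/\kappa_1$ represents the other coset.

The subgroups $\fm_2/\fm$ and $\kappa^{-1}\fm_1/\fm$ of $K/\fm$ are cyclic of orders $M_1$ and $dM_2$, and they meet trivially.
Since $\SL_2(\ZZ)$ surjects onto every $\SL_2(\ZZ/N)$, we can choose the basis of $\fm$ so that $\omega_1/M_1$ and $\omega_2/dM_2$ generate them.
Then $\kappa\omega_1,\kappa\omega_2/d$ is another basis of $\fm$.
The three summands of
\[
\xi^*=\omega_1/M_1+\omega_2/N_2+\omega_2/q^n
\]
generate the three factors of $\cO_K/\fm=\cO_K/\fm_1\times\cO_K/\ff_2\times\cO_K/\overline\fq^n$.
So $\xi^*$ is prime to $\fm$, and
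\begin{equation}\label{eq:coord}
\xi\xi^*\equiv\frac x{M_1}\omega_1+\Bigl(\frac y{N_2}+\frac{xt}{q^n}\Bigr)\omega_2\pmod\fm.
\end{equation}

\emph{Step 2: a modular function independent of $\rho$.}
Consider the series
\[
f=\sum_{l,m\ge1,\ p\nmid m}\frac{\alpha(l)\overline\beta(m)}{m}X^{lm}.
\]
For $\nu\in\{1,d\}$, formula \eqref{eq:lambda} gives
\begin{equation}\label{eq:Eis}
\sum_{x,y}\alpha(x)\beta(y)\,\lambda_{x/M_1,\ \nu(y/N_2+xt/q^n)}(M_1z)=2\tau\overline\beta(\nu)\,f(z+\nu t/q^n).
\end{equation}
Indeed, the two signs in \eqref{eq:lambda} contribute equally, and $\sum_y\beta(y)e(\nu my/N_2)=\tau\overline\beta(\nu m)$ for all $m$ by primitivity.
In particular, $f$ is a periodic element of $\cM$.

Put $w=\omega_1/(M_1\omega_2)\in\cH$ and
\[
T(t)=\frac1{24M\tau}\sum_{\xi_2/\xi_1=t}\chi(\xi)D(u(\xi\xi^*)),
\]
the sum being over $\xi\in(\cO_K/\fm)^\times$ with third coordinate $t$.
We compute $u(\xi\xi^*)$ in the basis $\omega_1,\omega_2$, and $u(\kappa\xi\xi^*)$ in the basis $\kappa\omega_1,\kappa\omega_2/d$.
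By Lemma~\ref{lem:Fermat}, \eqref{eq:coord}, and \eqref{eq:Eis} at $z=\nu w$, we obtain
\[
T(t)=\eta(t)f(w+t/q^n),\qquad T(\epsilon_0t)=\chi(\kappa)\overline\beta(d)\,\eta(t)f\bigl(d(w+t/q^n)\bigr).
\]
Here $\chi(\kappa)=\chi_0(\kappa)$, since $\rho(\epsilon_0)=1$.
Multiplying $\xi$ by units of $K$ shows that $T$ is invariant under $\mu^2$.
Hence
\begin{equation}\label{eq:T}
\sum_{\epsilon\in\mu}T(\epsilon t)=\frac{w_K}2\,\eta(t)\,\widetilde f(w+t/q^n),\quad\text{where}\quad\widetilde f(z)=f(z)+\chi_0(\kappa)\overline\beta(d)f(dz).
\end{equation}
The periodic function $\widetilde f\in\cM$ does not depend on $\rho$.

\emph{Step 3: averaging over Frobenius.}
Fix a power $Q>1$ of $p$ with $Q\equiv1\pmod{q[\cF:K]}$, and put $r=\ord_q(Q-1)$.
Suppose that $S(\chi)=0$ and $n\ge2r$.
The characters $\chi^{Q^i}$ are the products of $\chi$ with all the powers of $\rho^{q^r}$.
By \eqref{eq:Frob}, $S$ vanishes on each of them, that is, $\sum_t\rho(t)^{q^ri}T(t)=0$ for all $i$.
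Therefore $T$ sums to zero over every coset of $\ker\rho^{q^r}=\mu_{q-1}(1+q^{n-r}\Zq)$.

Let $\Delta\ni1$ be a set of representatives for $\mu_{q-1}/\mu$, and let $s\in q^{r-n}\Zq$.
Modulo $q^n$, the coset of $1+q^ns$ consists of the elements
\[
\epsilon\delta(1+q^ns+q^{n-r}v)\equiv\epsilon\delta(1+q^ns)(1+q^{n-r})^v\qquad(\epsilon\in\mu,\ \delta\in\Delta,\ v\bmod q^r).
\]
Write $\rho(1+q^{n-r})=e(-c/q^r)$; this root of unity has order $q^r$, so $q\nmid c$.
By \eqref{eq:T}, the vanishing of the sum over this coset says that
\begin{equation}\label{eq:relation}
\sum_{\delta\in\Delta}f_\delta(z_{n,\delta}+\delta s)=0,
\end{equation}
where
\[
z_{n,\delta}=w+\delta/q^n,\qquad f_\delta(z)=\eta_0(\delta)\sum_{v\bmod q^r}e(-cv/q^r)\,\widetilde f(z+\delta v/q^r).
\]
In $z_{n,\delta}$ we replace $\delta$ by an integer congruent to it modulo $q^n$.

Now assume that the theorem is false.
Then there is a sequence of characters $\rho$ with $S(\chi_0\rho)=0$, with $n\to\infty$, and with $c$ fixed.
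The $f_\delta$ are fixed along this sequence, and \eqref{eq:relation} gives hypothesis (ii) of Theorem~\ref{th:indep}.

\emph{Step 4: isogenies.}
We check hypothesis (i).
The curve $E_{z_{n,\delta}}$ has period lattice
\[
\Lambda_\delta=\ZZ(\omega_1/M_1+\delta\omega_2/q^n)+\ZZ\omega_2\subseteq\cO_K,
\]
whose image in $\cO_K/q^n=(\ZZ/q^n)^2$ is spanned by $\xi^*\cdot(1,\delta)$.
Neither the covolume of $\Lambda_\delta$ nor $\Lambda_\delta[1/q]$ depends on $\delta$.
The ideal $\Lambda_\delta\cO_K$ is prime to $q$, so it does not depend on $\delta$ either.
An isogeny $\CC/\Lambda_\delta\to\CC/\Lambda_{\delta'}$ of degree $m$ is therefore multiplication by some $\gamma\in\cO_K$ of norm $m$, and $\delta\gamma_2\equiv\delta'\gamma_1\pmod{q^n}$.
There are finitely many $\gamma$ of norm $m$, so for large $n$ this forces $\delta\gamma_2=\delta'\gamma_1$.
Then $\overline\gamma/\gamma$ is a root of unity in $K$, whence $\delta'/\delta\in\mu$.
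Thus $\delta=\delta'$ and $\gamma=\overline\gamma\in\ZZ$.

\emph{Step 5: a non-zero coefficient.}
Theorem~\ref{th:indep} shows that $f_1$ is constant.
On the other hand, if $\ell\nmid dp$ is a prime with $\ell\equiv c\pmod{q^r}$ and $\ell\equiv1\pmod{N_1N_2}$, the coefficient of $X^\ell$ in $f_1$ is $q^r(\alpha(\ell)+\ell^{-1})$.
These congruences determine $\alpha(\ell)$, and by Dirichlet's theorem they allow both $\ell\equiv1$ and $\ell\equiv-1\pmod p$.
One of the two choices gives a non-zero coefficient, which is a contradiction.
\end{proof}

\section{Consequences for class numbers}\label{S:class}

\begin{Lemma}\label{lem:class}
Let $L/K$ be a finite abelian extension, unramified at $p$ and of degree prime to $p$, and let $L'$ be an intermediate field.
Suppose that every character $\chi$ of $G=\Gal(L/K)$ which is non-trivial on $\Gal(L/L')$ has conductor divisible by $q$ and satisfies $S(\chi)\neq0$.
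Then $\ord_p(h(L))=\ord_p(h(L'))$.
\end{Lemma}

\begin{proof}
The ring $\ZZ_{(p)}[G]$ is a product of principal ideal domains.
The module $U=\cO_L^\times\otimes\ZZ_{(p)}$ is torsion-free, and $U\otimes\QQ\simeq\QQ[G]/(\sum\sigma)$ by the unit theorem.
Hence $U$ is generated by a single unit $\varepsilon$.
For $v\in U$, put
\[
\log_\chi(v)=\sum_{\sigma\in G}\chi(\sigma)\log|\sigma v|^2,\qquad D_\chi(v)=\sum_{\sigma\in G}\chi(\sigma)D(\sigma v).
\]
The conjugates of $\varepsilon$ generate a subgroup of $\cO_L^\times$ of index prime to $p$, whose regulator is $\pm|G|^{-1}\prod_{\chi\ne1}\log_\chi(\varepsilon)$ by the group determinant formula \cite[Lemma~5.26]{WasBook}.
So the analytic class number formula at $s=0$ gives
\[
h(L)\in\ZZ_{(p)}^\times\cdot\prod_{\chi\ne1}b_\chi,\qquad b_\chi=\frac{L'(0,\chi)}{\log_\chi(\varepsilon)}.
\]
As $p\nmid[L:L']$, the norm of $\varepsilon$ generates $\cO_{L'}^\times\otimes\ZZ_{(p)}$.
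The same formula therefore holds for $h(L')$, with the same $b_\chi$ and the product restricted to the characters of $\Gal(L'/K)$.
It remains to show that $b_\chi\in W^\times$ for every other $\chi$.

Let $\fm$ be the conductor of such a $\chi$, let $L_\chi\subseteq L$ be the field it cuts out, and let $v$ be the norm of $u(1)$ from $\sR(\fm)$ to $L_\chi$.
By \eqref{eq:Kronecker} and the definition of $S(\chi)$,
\[
\log_\chi(v)=-12M[L:L_\chi]\,L'(0,\chi),\qquad D_\chi(v)=w_K^{-1}[L:L_\chi]\,S(\chi)\ne0.
\]
Write $v=(\sum a_\sigma\sigma)\varepsilon$ in $U$, and put $a=\sum a_\sigma\chi(\sigma)^{-1}\in W$.
Then $\log_\chi(v)=a\log_\chi(\varepsilon)$ and $D_\chi(v)=aD_\chi(\varepsilon)$.
The second equality shows that $a\in W^\times$, and the first then shows that $b_\chi\in W^\times$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Every finite-order character of $\Gal(\cF K_\infty/K)$ is a product $\chi_0\rho$ as in Theorem~\ref{th:nonvan}, and there are finitely many $\chi_0$.
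So all but finitely many of these characters have conductor divisible by $q$ and satisfy $S(\chi)\ne0$.
Choose $N$ such that the exceptions factor through $\Gal(\cF_N/K)$.
For $n\ge N$, Lemma~\ref{lem:class} applies to $L=\cF_n$ and $L'=\cF_N$, and gives $\ord_p(h(\cF_n))=\ord_p(h(\cF_N))$.
\end{proof}

\section{Stabilization of fine Selmer groups}\label{S:Selmer}
We now use the notation of Theorem~\ref{thmB}.
Let $S$ consist of the places of $F$ above $p$ and $\infty$ and the primes of bad reduction of $A$.
Write $G_S(F_n)$ for the Galois group of the maximal extension of $F_n$ unramified outside $S$.
By definition,
\[
\Sel_0(A/F_n)=\ker\Bigl(H^1(G_S(F_n),A[p^\infty])\to\bigoplus_{w\mid S}H^1(F_{n,w},A[p^\infty])\Bigr).
\]

\begin{proof}[Proof of Theorem~\ref{thmB}]
Choose $N$ such that $\ord_p(h(F_n))$ is constant for $n\geq N$ and no finite prime above $S$ splits in $F_\infty/F_N$.
Let $n\ge N$ and $G=\Gal(F_n/F_N)$.
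Since $p\nmid|G|$, the group $G$ acts trivially on $\Cl(F_n)[p^\infty]=\Cl(F_N)[p^\infty]$, and restriction identifies $\Sel_0(A/F_N)$ with $\Sel_0(A/F_n)^G$.
For the same reason, $G$ acts trivially on a $p$-primary module as soon as it fixes the $p$-torsion.
So it suffices to show that $G$ fixes each $c\in\Sel_0(A/F_n)[p]$.

Lift $c$ to $\psi\in H^1(G_S(F_n),A[p])=\Hom(G_S(F_n),A[p])$.
At a finite place $w\mid S$, the restriction of $\psi$ comes from $A(F_{n,w})[p^\infty]/p$.
The decomposition group at $w$ is $G$, and it acts trivially on $A(F_{n,w})[p^\infty]$ because it fixes $A[p]$.
Thus, for $\sigma\in G$, the homomorphism $(\sigma-1)\psi$ is locally trivial at these places.
As $p$ is odd, it is unramified everywhere, so it lies in $\Hom(\Cl(F_n),A[p])$, on which $G$ acts trivially.
Hence $(\sigma-1)^2\psi=0$.
Since $\sigma$ has order prime to $p$, this gives $\sigma\psi=\psi$, and so $\sigma c=c$.
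\end{proof}

\end{document}
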